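\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Finding all roots by the secant method]{Finding all the roots of a polynomial by the secant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every degree $d$ there is a finite set of seeds in $\C^2$ from which the secant method finds every root of every polynomial of degree $d$ with roots in the unit disk, at a geometric rate depending only on $d$. No hypothesis is made on the multiplicities or on the separation of the roots. We also show that no finite set of real seeds has this property when $d\ge3$, even for polynomials with only real roots. Finally, if the roots are simple and $d\geq 3$, we prove that their basins of attraction are Lakes of Wada: each basin is connected, and its boundary is the whole Julia set.
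\end{abstract}

\maketitle

\section{Introduction}

A root finding algorithm turns the equation $p(z)=0$ into a discrete dynamical system in which every root has a basin of attraction. The behaviour near a root is classical. To use the algorithm without knowing the roots one needs answers to global questions. Where should we start in order to find \emph{all} the roots? How many steps will it take? How are the basins arranged?

For Newton's method $N_p(z)=z-p(z)/p'(z)$ the first question was answered by J.~Hubbard, D.~Schleicher and S.~Sutherland \cite{HSS}. They constructed a \emph{universal set} of $O(d\log^2d)$ seeds which meets the basin of every root of every polynomial of degree $d$ with roots in the unit disk. Such a set exists although open sets of seeds may fail to converge, a defect which, by a theorem of C.~McMullen \cite{McM}, every purely iterative rational algorithm in one variable has when $d\geq4$. Earlier, J.~Friedman \cite{Fri} had bounded from below the area of the set of convergent seeds for a class of one-variable methods. The proof in \cite{HSS} uses critical points and the Riemann map of an immediate basin, and neither tool is available in higher dimension. For the Weierstrass and Ehrlich--Aberth methods, which are iterations in several variables, recent work shows that convergence can fail on open sets \cite{RSS,GSS}.

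The \emph{secant method} is the simplest algorithm with memory. Write
\[
p[x,y]=\frac{p(x)-p(y)}{x-y},\qquad p[x,x]=p'(x).
\]
The method consists of iterating the \emph{secant map}
\[
S_p(x,y)=\bigl(y,T_p(x,y)\bigr),\qquad T_p(x,y)=y-\frac{p(y)}{p[x,y]}=\frac{xp(y)-yp(x)}{p(y)-p(x)}.
\]
A \emph{seed} $(x_0,x_1)$ thus generates the \emph{orbit} $x_{n+1}=T_p(x_{n-1},x_n)$.

The global study of $S_p$ was begun by A.~Garijo and X.~Jarque \cite{GJ19} on $\R^2$ and by E.~Bedford and P.~Frigge \cite{BF} on $\C^2$. In \cite{GJ19} it is shown that, among the real roots, only the smallest and the largest have unbounded immediate basins, and that attracting cycles of period four occur. Both papers find a cycle of period three through infinity for each critical point of $p$, and in \cite{BF} it is shown to attract an open set. Later work concerns real immediate basins \cite{GGJ}, multiple roots \cite{GJ20,TYZZ}, the real dynamics near infinity \cite{GJ22}, the three-cycle \cite{FGJ}, and a potential on the basin of a simple root \cite{Fre}. One motivation of \cite{GJ19} was to locate seeds for all the roots. As far as we know, it has remained open whether the secant method has a universal set. We settle this question over $\C$ and over $\R$.

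\subsection*{The secant map as a rational map}
We call $(x,y)\in\C^2$ \emph{regular} if $p[x,y]\ne0$. An orbit is \emph{regular} if all its pairs $(x_n,x_{n+1})$ are regular, so that the method never divides by zero. The map $S_p$ does not change if $p$ is multiplied by a constant, and it commutes with affine changes of the variable.

If the roots of $p$ are simple, then $T_p$ takes the form $0/0$ in $\C^2$ exactly on the set of \emph{focal points}
\[
\mathcal Q=\{(\alpha,\beta)\mid p(\alpha)=p(\beta)=0,\ \alpha\ne\beta\}.
\]
In that case $S_p$ extends to a holomorphic self-map of
\[
X=(\Chat\times\Chat)\setminus\bigl(\mathcal Q\cup\{(\infty,\infty)\}\bigr),
\]
see Lemma \ref{lem:extension}. The \emph{basin} $A(\alpha)$ of a root $\alpha$ is the set of seeds in $X$ with $x_n\to\alpha$. The \emph{Julia set} $J$ is the set of points of $X$ having no neighbourhood on which the functions $x_n:X\to\Chat$ form a normal family.

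For $m\ge2$ we denote by $t_m$ the solution in $(0,1)$ of
\[
t^{m-1}(1+t)=1 .
\]
It is the rate of convergence of the secant method at a root of multiplicity $m$ (see \cite{Diez}). The sequence $t_m$ increases, $t_m>1/2$, and $t_m^m\le1/2$.

\subsection*{Statement of the main results}
Our main result says that the basin of every root takes up a definite part of every large annulus of the diagonal, uniformly over all polynomials of a given degree.

\begin{thmA}
For every $d\ge2$ there are positive constants $r,C,R_0$ and a finite set $\Sigma_d\subset\C^2$ with the following properties. Let $p$ be any complex polynomial of degree $d$ with all its roots in the closed unit disk, and let $\alpha$ be any root of $p$, simple or multiple.
\begin{itemize}
\item[(a)] For every $R\ge R_0$ there is $w\in\C$ with $R\le|w|\le2R$ such that every seed in the ball of $\C^2$ of centre $(w,w)$ and radius $rR$ has a regular orbit satisfying
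\[
|x_n-\alpha|\le CR\,t_d^{\,n}\qquad\text{for all }n\ge0 .
\]
\item[(b)] Some seed of $\Sigma_d$ has a regular orbit converging to $\alpha$, with $|x_n-\alpha|\le\eps$ for all $n\ge d\log_2(CR_0/\eps)$.
\end{itemize}
Any sufficiently fine grid in the annulus $R_0\le|w|\le2R_0$ of the diagonal can be taken as $\Sigma_d$. So can a small translate of the grid off the diagonal.
\end{thmA}

The rate $t_d$ cannot be improved, since it is the rate for $p(z)=z^d$. The constants come from a compactness argument. We therefore obtain no explicit bound for the cardinality of $\Sigma_d$, and in this respect Theorem A is weaker than its counterpart for Newton's method. We do not know whether the cardinality can be taken polynomial in $d$.

The difficulty in Theorem A is that roots may form arbitrarily small clusters, nested in one another. From a distance a cluster looks like a multiple root. An orbit attracted by it arrives, on the scale of the cluster, along one particular curve: the unstable manifold of a saddle at infinity. We have no freedom to leave this curve, so we must show that it passes through every root of the cluster. This is done in Lemma \ref{lem:key}, using value distribution theory in place of critical points.

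The second result shows that non-real seeds are indispensable, even if one only wants real roots. It explains the special role of the extreme roots found in \cite{GJ19}.

\begin{thmB}
Let $d\ge3$ and let $\Sigma\subset\R^2$ be finite. There is a nonempty open set of monic real polynomials of degree $d$, with $d$ simple roots in $(-1,1)$, for which every seed of $\Sigma$ converges to the smallest root or to the largest root.
\end{thmB}

The third result describes how the basins are arranged. By \cite[Theorem A(d)]{GJ19}, each real focal point lies on the boundary of the basins of all the real roots. In the complex domain every boundary point of a basin lies on the boundary of all of them.

\begin{thmC}
Let $p$ be a complex polynomial of degree $d\ge3$ with simple roots, and let $\alpha$ be any of its roots. The following statements hold.
\begin{itemize}
\item[(a)] The basin $A(\alpha)$ is connected.
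\item[(b)] The boundary of $A(\alpha)$ in $X$ is the Julia set $J$.
\end{itemize}
In particular the $d$ basins are disjoint connected open sets with a common boundary.
\end{thmC}

Statement (b) is classical for rational maps in one variable. Its analogue for H\'enon maps is due to E.~Bedford and J.~Smillie \cite{BS}; see also \cite{HOV}. Connectedness of basins has a precedent in the work of J.~Hubbard and P.~Papadopol \cite{HP} on Newton's method for two quadratic equations.

Section \ref{sec:local} studies $S_p$ at multiple roots and at infinity. Theorems A and B are proved in Section \ref{sec:cluster}, and Theorem C in Section \ref{sec:wada}.

\section{The secant map at multiple roots and at infinity}\label{sec:local}

Let $F$ be a polynomial of degree at least $2$ and put $T=T_F$. We use two elementary formulas throughout. First, with $\sigma=F(y)/F(x)$ and $\tau=y/x$,
\begin{equation}\label{eq:ratio}
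T(x,y)=y+(y-x)\frac{\sigma}{1-\sigma}=y\,\frac{1-\sigma/\tau}{1-\sigma}.
\end{equation}
Second, if $F(z)=(z-\alpha)G(z)$, then
\begin{equation}\label{eq:error}
F[x,y]=G(x)+(y-\alpha)G[x,y],\qquad T(x,y)-\alpha=(x-\alpha)(y-\alpha)\frac{G[x,y]}{F[x,y]}.
\end{equation}
For $F(z)=z^m$, formula \eqref{eq:ratio} shows that the ratio of consecutive iterates evolves by the map
\[
g_m(\tau)=\frac{1-\tau^{m-1}}{1-\tau^m}=\frac{1+\tau+\dots+\tau^{m-2}}{1+\tau+\dots+\tau^{m-1}},
\]
which fixes $t_m$. This reduction is standard; compare \cite{Diez,GJ20,TYZZ}.

\begin{lemma}\label{lem:g}
For $m\geq 2$ we have $-1<g_m'<0$ on $(0,\infty)$. The map $g_m$ sends $[1/2,1]$ into itself, and every orbit in this interval converges to $t_m$.
\end{lemma}

\begin{proof}
Put $s=1/\tau$ and $h(s)=1+s+\dots+s^{m-1}$. Then $g_m=1-1/h(s)$ and $g_m'=-s^2h'(s)/h(s)^2$. For $2\le j\le m$ the coefficient of $s^j$ in $s^2h'$ is $j-1$, and its coefficient in $h^2$ is at least $j-1$. Since $h^2$ also has a constant term, $0<s^2h'<h^2$ for $s>0$. For $0<\tau\le1$ we have $h(s)\ge2$, so $g_m(\tau)\in[1/2,1]$. Hence $g_m$ is a contraction of this interval.
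\end{proof}

Let $\gamma$ be a root of $F$ of multiplicity $\mu\ge2$, and write $\tau=(y-\gamma)/(x-\gamma)$. Expanding $F$ at $\gamma$ gives, locally uniformly in $\tau$,
\begin{equation}\label{eq:blow1}
F[x,y]=(x-\gamma)^{\mu-1}\Bigl(\frac{F^{(\mu)}(\gamma)}{\mu!}\,(1+\tau+\dots+\tau^{\mu-1})+O(x-\gamma)\Bigr).
\end{equation}
Therefore, for $\tau$ in a neighbourhood of $[0,1]$,
\begin{equation}\label{eq:blow2}
\frac{T(x,y)-\gamma}{y-\gamma}=g_\mu(\tau)+O(x-\gamma).
\end{equation}

The next lemma says that an orbit treats a cluster as a multiple root until it reaches the scale of the cluster. The estimates do not depend on how many steps this takes.

\begin{lemma}\label{lem:cluster}
Given $d$ there are $\eta,\kappa\in(0,1)$ and $K>1$ with the following property. Let $P$ be a polynomial of degree at most $d$ with $m\ge2$ roots in $|z|\le\eps$, counted with multiplicity, and with all its other roots in $|z|\ge\rho$, where $0\le\eps<\rho$. Put $t=t_m$ and $\tau_j=x_{j+1}/x_j$ along an orbit of $S_P$. Assume that
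\[
0<|x_0|<\kappa\rho,\qquad|\tau_0-t|<\eta,\qquad|x_j|\ge\eps/\kappa\quad(0\le j<n).
\]
Then $(x_j,x_{j+1})$ is regular for $j<n$, and $|\tau_j-t|<\eta$ and $|\tau_j|<1$ for $j\le n$. Moreover, with $E=|\tau_0-t|+|x_0|/\rho+\eps/|x_n|$ and a suitable branch of the logarithm,
\[
\sum_{j=0}^n|\tau_j-t|\le KE,\qquad\Bigl|\log\frac{x_n}{t^nx_0}\Bigr|\le KE,\qquad\frac1K\le\frac{|x_n|}{t^n|x_0|}\le K .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:g} we can choose $\eta$ and $\theta<1$ so that, for every $2\le m\le d$, we have $1/3\le|\tau|\le\theta$ and $|g_m'(\tau)|\le\theta$ on the disk $|\tau-t_m|\le\eta$.

Let $y=\tau x$, with $\tau$ in this disk, $x\neq0$ and $\eps/\kappa\le|x|\le\kappa\rho$. Put $\delta(x)=\eps/|x|+|x|/\rho\le2\kappa$. If $\kappa$ is small, factoring $P$ gives $P(y)/P(x)=\tau^m(1+O(\delta(x)))$, with a constant depending only on $d$. This quotient stays away from $1$. Hence $(x,y)$ is regular, and \eqref{eq:ratio} gives $T_P(x,y)/y=g_m(\tau)+O(\delta(x))$. Thus
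\[
|\tau_{j+1}-t|\le\theta|\tau_j-t|+K_1\delta(x_j),
\]
where $K_1$ depends only on $d$. If $2K_1\kappa\le(1-\theta)\eta$, induction shows that $|\tau_j-t|<\eta$ for $j\le n$.

In particular $|x_{j+1}|\le\theta|x_j|$, so $\sum_{j<n}\delta(x_j)\le E/(1-\theta)$. Summing the displayed inequality gives the first estimate. The second follows from $x_n=t^nx_0\prod_{j<n}(\tau_j/t)$. For $n\ge1$ we have $\eps/|x_n|\le3\kappa$, so $E\le5$, and the third estimate follows after increasing $K$.
\end{proof}

Let $\alpha$ be a root of $F$ of multiplicity $m\ge2$, where $\deg F\le d$. Let $\rho$ be half the distance from $\alpha$ to the other roots, or $\rho=1$ if there are none. By Lemma \ref{lem:cluster} with $\eps=0$, the open set
\[
V(\alpha)=\Bigl\{(x,y)\ \Big|\ 0<|x-\alpha|<\kappa\rho,\ \Bigl|\frac{y-\alpha}{x-\alpha}-t_m\Bigr|<\eta\Bigr\}
\]
is forward invariant and consists of regular points. On it the ratios $(x_{n+1}-\alpha)/(x_n-\alpha)$ tend to $t_m$, and the limit
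\[
\Phi(x_0,x_1)=\lim_{n\to\infty}t_m^{-n}(x_n-\alpha)
\]
exists. By Vitali's theorem $\Phi$ is holomorphic, and
\begin{equation}\label{eq:Phi}
K^{-1}|x-\alpha|\le|\Phi(x,y)|\le K|x-\alpha|\qquad\text{on }V(\alpha).
\end{equation}
We denote by $B(\alpha)$ the set of seeds whose orbit is regular and enters $V(\alpha)$. The same limit defines $\Phi$ on $B(\alpha)$, and $\Phi\neq0$ there.

We now turn to infinity. For the rest of this section $F$ is monic of degree $m\ge2$, and we put $t=t_m$ and $\lambda=1/t$. We parametrize the unstable manifold at infinity by a function of Poincar\'e type. For the standard facts on meromorphic functions used below, see \cite{Hay}.

\begin{lemma}\label{lem:phi}
There is a meromorphic function $\varphi$ on $\C$, of finite order, such that
\begin{equation}\label{eq:phi}
\varphi(\lambda^2u)=T\bigl(\varphi(u),\varphi(\lambda u)\bigr),\qquad\varphi(u)=\frac1u+O(1)\quad\text{as }u\to0 .
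\end{equation}
If $(z_n)_{n\le n_0}$ is a regular orbit and $t^{-n}z_n\to w\in\C^*$ as $n\to-\infty$, then $z_n=\varphi(\lambda^n/w)$ for all $n\le n_0$.
\end{lemma}

\begin{proof}
Use the coordinates $(\xi,\tau)=(1/x,y/x)$. Near $(0,t)$ the function $F(y)/F(x)$ is holomorphic and equals $\tau^m+O(\xi)$. By \eqref{eq:ratio}, $S_F$ becomes the holomorphic map
\[
(\xi,\tau)\mapsto\bigl(\xi/\tau,\ g_m(\tau)+O(\xi)\bigr).
\]
It fixes $(0,t)$ with eigenvalues $\lambda>1$ and $g_m'(t)\in(-1,0)$. The local unstable manifold of this saddle is a holomorphic graph over $\xi$, on which the map has the form $\xi\mapsto\lambda\xi+O(\xi^2)$. Let $\xi=\psi(u)=u+O(u^2)$ be its Koenigs linearization. Then $\varphi=1/\psi$ satisfies \eqref{eq:phi} near $0$. Since $F[\varphi(u),\varphi(\lambda u)]$ is not identically zero, the equation extends $\varphi$ meromorphically to $\C$.

As $T$ is rational, the Nevanlinna characteristic $\mathcal T$ of $\varphi$ satisfies
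\[
\mathcal T(\lambda^2s)\le M\bigl(\mathcal T(\lambda s)+\mathcal T(s)+1\bigr)\le3M\,\mathcal T(\lambda s)
\]
for some constant $M$ and all large $s$. Hence $\varphi$ has finite order.

An orbit as in the statement converges to the saddle as $n\to-\infty$, so it lies on the local unstable manifold for very negative $n$. Thus $z_n=\varphi(\lambda^nu)$ for some $u\neq0$, and the asymptotics give $u=1/w$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $u\ne0$. The following statements hold.
\begin{itemize}
\item[(a)] The values $\varphi(u)$ and $\varphi(\lambda u)$ are not both $\infty$.
\item[(b)] If $\varphi(u)=\gamma$ is a root of $F$, then $\varphi(\lambda^nu)=\gamma$ for all $n\ge0$.
\item[(c)] If moreover $\gamma$ has multiplicity $\mu\ge2$, then the meromorphic function
\[
\tau(v)=\frac{\varphi(\lambda v)-\gamma}{\varphi(v)-\gamma}
\]
satisfies $\tau(\lambda^nu)\in[1/2,1]$ for all $n\ge0$, and $\tau(\lambda^nu)\to t_\mu$.
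\end{itemize}
\end{lemma}

\begin{proof}
Put $x_n(v)=\varphi(\lambda^nv)$ for $n\in\mathbb Z$. For very negative $n$ the value $x_n(u)$ is finite and is not a root. Since $m\ge2$, we have $T(x,y)\to c$ as $(x,y)\to(c,\infty)$ with $c\in\C$. So a finite value followed by $\infty$ is followed by a finite value, and (a) follows by induction on $n$.

For (b) and (c), let $l\le0$ be the least index for which $x_l(u)$ is a root. Call this root $\gamma'$, and let $\mu'$ be its multiplicity. Since $x_{l-1}(u)$ is not a root, $F[x_{l-1},x_l]$ takes at $u$ a nonzero value, possibly $\infty$. Hence
\[
x_{l+1}(v)-x_l(v)=O\bigl((x_l(v)-\gamma')^{\mu'}\bigr)\qquad\text{as }v\to u .
\]
In particular $x_{l+1}(u)=\gamma'$. If $\mu'=1$, then $(\gamma',\gamma')$ is a regular fixed point, so $x_n(u)=\gamma'$ for all $n\ge l$. If $\mu'\ge2$, then $(x_{l+1}-\gamma')/(x_l-\gamma')$ equals $1$ at $u$. By \eqref{eq:blow2} and induction, for every $n\ge l$ we have $x_n(u)=\gamma'$, and $(x_{n+1}-\gamma')/(x_n-\gamma')$ equals $g_{\mu'}^{\,n-l}(1)$ at $u$. In both cases $\gamma'=\gamma$, and Lemma \ref{lem:g} completes the proof.
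\end{proof}

Picard's theorem would allow $\varphi$ to omit two roots. Theorem A needs every root, and the following lemma provides it.

\begin{lemma}\label{lem:key}
Assume that $F$ has at least two distinct roots, and let $\alpha$ be one of them.
\begin{itemize}
\item[(a)] If $m=2$, there is $u\ne0$ with $\varphi(\lambda^nu)\to\alpha$.
\item[(b)] If $m\ge3$, then $\varphi$ takes the value $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After an affine change $F(z)=z^2-1$. Then $T(x,y)=(xy+1)/(x+y)$ and $\lambda^2=\lambda+1$. The addition formula for $\coth$ and the last statement of Lemma \ref{lem:phi} give $\varphi(u)=\coth u$. Take $u=\pm1$.

(b) We first show that $\varphi$ takes the value of \emph{some} root. Otherwise, by Picard's theorem, $F$ has exactly two distinct roots $\beta$ and $\gamma$. Since $m\ge3$ we may assume that $\beta$ has multiplicity $\mu\ge2$. The function $(\varphi-\beta)/(\varphi-\gamma)$ is entire, nonconstant, of finite order and without zeros. So it equals $e^{Q}$ for a nonconstant polynomial $Q$. Choose $u$ at which the leading term of $Q$ is negative. Then $x_n=\varphi(\lambda^nu)$ tends to $\beta$, and the ratios $(x_{n+1}-\beta)/(x_n-\beta)$ tend to $0$. This contradicts \eqref{eq:blow2}, because $g_\mu(0)=1$.

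Now suppose that $\varphi$ omits $\alpha$. After a translation $\alpha=0$. Write $F(z)=zG(z)$, and let $\mu_\gamma$ be the multiplicity of a root $\gamma$. With $x=\varphi(u)$ and $y=\varphi(\lambda u)$, define the meromorphic function
\[
\Omega(u)=\frac{G[x,y]}{(xy)^{m-2}}\ \prod_{\gamma\ne0}\Bigl(1-\frac\gamma x\Bigr)^{1-\mu_\gamma},
\]
where $\gamma$ runs over the distinct nonzero roots of $F$. We claim that $\Omega(u)$ is finite and nonzero for every $u\ne0$. Recall that $x$ and $y$ never vanish. There are three cases.

\smallskip
\noindent{\it Case (i): $x$ or $y$ is $\infty$.} By Lemma \ref{lem:orbits} exactly one of them is $\infty$, and $x$ is not a root. So the product is finite and nonzero. As a polynomial in either variable, $G[x,y]$ is monic of degree $m-2$. So the first factor equals $c^{2-m}$, where $c\neq0$ is the finite one among $x$ and $y$.

\smallskip
\noindent{\it Case (ii): $x,y$ are finite and $x$ is not a root.} We only have to check that $G[x,y]\ne0$. If $G[x,y]=0$, then \eqref{eq:error} gives $F[x,y]=G(x)\ne0$ and $T(x,y)=0$. Thus $\varphi(\lambda^2u)=0$, contrary to our assumption.

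\smallskip
\noindent{\it Case (iii): $x$ is a root $\gamma$.} Then $\gamma\ne0$, and $y=\gamma$ by Lemma \ref{lem:orbits}. The polynomial $G$ vanishes to order $\mu_\gamma$ at $\gamma$. If $\mu_\gamma=1$, then $G[x,y]=G'(\gamma)\neq0$. If $\mu_\gamma\ge2$, we apply \eqref{eq:blow1} to $G$, and the factor $(x-\gamma)^{\mu_\gamma-1}$ cancels against the product. In both cases
\begin{equation}\label{eq:Omega}
\Omega(u)=C_\gamma\,(1+\tau+\dots+\tau^{\mu_\gamma-1}),
\end{equation}
where $C_\gamma\ne0$ depends only on $F$ and $\gamma$, and $\tau\in[1/2,1]$ by Lemma \ref{lem:orbits}(c). This proves the claim.

\smallskip
As $u\to0$ we have $x\sim1/u$ and $y\sim1/(\lambda u)$, so
\[
\Omega(u)\sim(1+\lambda+\dots+\lambda^{m-2})\,u^{m-2}.
\]
Thus $\Omega$ is entire, and its only zero is at the origin. It has finite order, being a rational expression in $\varphi(u)$ and $\varphi(\lambda u)$. By Hadamard's theorem,
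\[
\Omega(u)=u^{m-2}e^{Q(u)}
\]
for some polynomial $Q$.

By the first paragraph there is $u_0\ne0$ such that $\varphi(u_0)$ is a root $\gamma$. Then $\varphi(\lambda^nu_0)=\gamma$ for all $n\ge0$, and \eqref{eq:Omega} gives $|C_\gamma|\le|\Omega(\lambda^nu_0)|\le\mu_\gamma|C_\gamma|$. Therefore
\[
(m-2)\log s+\operatorname{Re}Q(su_0)
\]
stays bounded along $s=\lambda^n\to\infty$. This is impossible, since $m\ge3$ and $\operatorname{Re}Q(su_0)$ is a polynomial in the real variable $s$.
\end{proof}

\section{The secant map near a cluster of roots: Proof of Theorems A and B}\label{sec:cluster}

Fix $d\ge2$. Let $p_k$ be polynomials of degree at most $d$ converging locally uniformly to a polynomial $F$ of degree at least $2$. Let $\alpha_k$ be a root of $p_k$, and assume $\alpha_k\to\alpha$.

We say that $q\in\C^2$ is \emph{captured} by $(p_k,\alpha_k)$ if the following holds. For every sequence $q_k\to q$ there is a constant $C$ such that, for all large $k$, the orbit $(x^k_n)_{n\ge0}$ of $q_k$ under $S_{p_k}$ is regular and
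\[
|x_n^k-\alpha_k|\le C\,t_d^{\,n}\qquad\text{for all }n\ge0 .
\]
A captured point remains captured when we pass to a subsequence. Moreover, by continuity,
\begin{equation}\label{eq:pull}
\text{if $q$ is regular for $F$ and $S_F(q)$ is captured, then $q$ is captured.}
\end{equation}

\begin{proposition}\label{prop:capture}
Let $m$ be the multiplicity of $\alpha$ as a root of $F$.
\begin{itemize}
\item[(a)] If $m=1$, every point in some neighbourhood of $(\alpha,\alpha)$ is captured.
\item[(b)] If $m\ge2$, then after passing to a subsequence there is a nonempty open set $\Gamma\subset\C^*$ with $t_m\Gamma=\Gamma$ such that every $q\in B(\alpha)$ with $\Phi(q)\in\Gamma$ is captured.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $p_k(z)$ by $p_k(\alpha_k+z)$, we may assume that $\alpha_k=\alpha=0$.

(a) On a small bidisk about the origin, $p_k[x,y]$ is bounded away from zero for large $k$. By \eqref{eq:error}, $|T_{p_k}(x,y)|\le M|x||y|$ there, with $M$ independent of $k$. On a smaller bidisk we get $|T_{p_k}(x,y)|\le|y|/2$. Since $t_d>1/2$, this proves (a).

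(b) We argue by induction on $m$. Put $t=t_m$ and $\lambda=1/t$, and let $\rho$ be as in the definition of $V(0)$. For large $k$, the polynomial $p_k$ has exactly $m$ roots in $|z|<\rho$. Let $\eps_k$ be the largest of their moduli, so that $\eps_k\to0$.

Suppose first that $\eps_k=0$ along a subsequence. Let $q\in B(0)$ and $q_k\to q$. After a fixed number of regular steps the orbit of $q_k$ lies in $V(0)$ for large $k$. Lemma \ref{lem:cluster} then shows that it is regular and that $|x_n^k|\le Ct^n\le Ct_d^{\,n}$. So we can take $\Gamma=\C^*$.

From now on $\eps_k>0$. Choose integers $n_k\to\infty$ with $t<t^{n_k}/\eps_k\le1$. After passing to a subsequence, $t^{n_k}/\eps_k\to a\in[t,1]$, and for suitable constants $c_k$ the polynomials
\[
P_k(z)=c_k\,p_k(\eps_kz)
\]
converge locally uniformly to a monic polynomial $\tilde F$ of degree $m$. This polynomial vanishes at $0$ and at a point of modulus one. Hence the multiplicity $\tilde m$ of $0$ as a root of $\tilde F$ is less than $m$. Let $\varphi$ be the function of Lemma \ref{lem:phi} for $\tilde F$, and put
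\[
\pi(u)=\bigl(\varphi(u),\varphi(\lambda u)\bigr).
\]

\smallskip
\noindent{\it Step 1. After passing to a subsequence, there is a nonempty open set $U\subset\C^*$ such that $\pi(\lambda^{-j}u)$ is captured by $(P_k,0)$ for all $u\in U$ and $j\ge0$.}

We first find an open set on which $\pi(u)$ is captured. If $\tilde m=1$, Lemmas \ref{lem:key} and \ref{lem:orbits} give $u_0\ne0$ with $\pi(\lambda^nu_0)\to(0,0)$. By (a) we can take a small neighbourhood of $\lambda^nu_0$, with $n$ large.

If $\tilde m\ge2$, then $m\ge3$. Let $\tilde V$ and $\tilde\Phi$ be the objects associated with the root $0$ of $\tilde F$. The induction hypothesis, applied to $(P_k,0)$, gives a subsequence and a set $\tilde\Gamma$. By Lemma \ref{lem:key} there is $u_0\neq 0$ with $\varphi(u_0)=0$. Replacing $u_0$ by $\lambda^nu_0$ with $n$ large, Lemma \ref{lem:orbits}(c) shows that $\pi$ maps a punctured neighbourhood of $u_0$ into $\tilde V$. By \eqref{eq:Phi}, $\tilde\Phi\circ\pi$ extends holomorphically to $u_0$ and has an isolated zero there. It therefore takes every sufficiently small nonzero value. The set $\tilde\Gamma$ accumulates at $0$, because $t_{\tilde m}\tilde\Gamma=\tilde\Gamma$. So the preimage of $\tilde\Gamma$ in the punctured neighbourhood is a nonempty open set on which $\pi(u)$ is captured.

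The set $Z$ of those $u\ne0$ for which $\pi(u)$ is not a regular point of $\C^2$ has no accumulation point in $\C$. The same is then true of $\bigcup_{j\ge0}\lambda^jZ$. We remove this union from our open set and apply \eqref{eq:pull}. This completes Step 1.

\smallskip
\noindent{\it Step 2. Let $q\in B(0)$ and $q_k\to q$, and put $u=1/(a\Phi(q))$. There are constants $j_0$ and $C$ such that, for large $k$, the orbit of $q_k$ is regular before time $n_k-j_0$ and
\begin{equation}\label{eq:before}
|x_n^k|\le Ct^n\qquad(0\le n\le n_k-j_0).
\end{equation}
Moreover, for every sufficiently large $j$,
\begin{equation}\label{eq:arrival}
z_{-j}^k:=x^k_{n_k-j}/\eps_k\longrightarrow\varphi(\lambda^{-j}u)\qquad\text{as }k\to\infty .
\end{equation}}

Let $(x_n)$ be the orbit of $q$ under $S_F$, and fix $i$ with $(x_i,x_{i+1})\in V(0)$. For each fixed $n$ we have $x_n^k\to x_n$, and the first $n$ steps are regular for large $k$. We apply Lemma \ref{lem:cluster} to $p_k$, starting at time $i$. As long as $|x^k_l|\ge\eps_k/\kappa$ for $i\le l<n$, it gives
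\[
ct^n\le|x_n^k|\le Ct^n,
\]
with $c,C>0$ independent of $k$ and $n$. Choose $j_0$ with $c\,t^{1-j_0}\ge1/\kappa$. Since $\eps_k<t^{n_k-1}$, we have $ct^n\ge\eps_k/\kappa$ for $n\le n_k-j_0$. By induction on $n$, the lemma applies up to time $n_k-j_0$. This proves \eqref{eq:before}.

Now fix $j\ge j_0$ and $l\ge i$, and apply the lemma from time $l$ to time $n_k-j$. We obtain
\[
t^jz^k_{-j}=\frac{t^{n_k}}{\eps_k}\,t^{-l}x_l^k\,e^{\vartheta},\qquad
|\vartheta|\le K\Bigl(\Bigl|\frac{x^k_{l+1}}{x_l^k}-t\Bigr|+\frac{|x_l^k|}{\rho}+\frac{t^{j-1}}{c}\Bigr).
\]
Let $k\to\infty$ and then $l\to\infty$. Every limit point $z_{-j}$ of the bounded sequence $(z^k_{-j})_k$ satisfies
\[
t^jz_{-j}=a\Phi(q)\bigl(1+O(t^j)\bigr),
\]
where the constant depends neither on $j$ nor on the limit point.

Take any subsequence along which $z^k_{-j}$ converges for all $j\ge j_0$. For $j$ beyond a bound independent of the subsequence, the pairs $(z_{-j-1},z_{-j})$ are close to the saddle at infinity, and so they are regular for $\tilde F$. They form an orbit of $S_{\tilde F}$, being limits of orbits of $S_{P_k}$. Lemma \ref{lem:phi} gives $z_{-j}=\varphi(\lambda^{-j}u)$. This limit does not depend on the subsequence, and \eqref{eq:arrival} follows.

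\smallskip
\noindent{\it Step 3. Conclusion.} Define
\[
\Gamma=\Bigl\{w\in\C^*\ \Big|\ \frac1{aw}\in\bigcup_{n\in\mathbb Z}\lambda^nU\Bigr\}.
\]
This set is open and nonempty, and $t\Gamma=\Gamma$. Let $q\in B(0)$ with $\Phi(q)\in\Gamma$, and let $q_k\to q$. Fix $j$ large. By Step 2 the pair $(z^k_{-j},z^k_{1-j})$ converges to $\pi(\lambda^{-j}u)$, which by Step 1 is captured by $(P_k,0)$. So for large $k$ the whole orbit of $q_k$ is regular, and for $n\ge n_k-j$,
\[
|x_n^k|\le C'\eps_k\,t_d^{\,n-n_k+j}\le C''t_d^{\,n}.
\]
Here we used $\eps_k<t^{n_k-1}$ and $t\le t_d$. Together with \eqref{eq:before}, this shows that $q$ is captured.
\end{proof}

\subsection{Proof of Theorem A}
Suppose that (a) is false. Then for every $k$ it fails with $r=1/k$ and $C=R_0=k$, for some $R_k\ge k$, some monic polynomial $p_k$ and some root $\alpha_k$. The polynomials $P_k(z)=R_k^{-d}p_k(R_kz)$ converge to $F(z)=z^d$, and $\alpha_k/R_k\to0$. Proposition \ref{prop:capture} gives a subsequence and a set $\Gamma$.

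Under $S_F$, the orbit of $(w,w)$ with $w\ne0$ has ratios $g_d^{\,n}(1)$, which lie in $[1/2,1]$ and tend to $t_d$. So $(w,w)\in B(0)$, and $\Phi(w,w)=cw$ for a constant $c>0$. Since $t_d\Gamma=\Gamma$ and $t_d>1/2$, there is $w$ with $1\le|w|\le2$ and $cw\in\Gamma$. Then $(w,w)$ is captured by $(P_k,\alpha_k/R_k)$.

On the other hand, by the choice of $p_k$, there is a seed $q_k$ within distance $1/k$ of $(w,w)$ whose orbit under $S_{P_k}$ is either not regular or violates the bound $|x_n-\alpha_k/R_k|\le k\,t_d^{\,n}$. This contradiction proves (a).

Let $W$ be a finite subset of the annulus $R_0\le|w|\le2R_0$ such that every point of the annulus is within $rR_0/4$ of $W$. For any $\delta$ with $|\delta|\le rR_0/2$ put
\[
\Sigma_d=\{(w,w+\delta)\mid w\in W\}.
\]
This set meets every ball given by (a) with $R=R_0$. Since $t_d^{\,n}\le2^{-n/d}$, statement (b) follows. \qed

\begin{remark}
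If $\delta=0$, the first step of each orbit is a Newton step. If $\delta\ne0$, the method can be started without evaluating a derivative.
\end{remark}

\subsection{Proof of Theorem B}
We claim that, for all but countably many $\tau\in\R$, the orbit of $\tau$ under $g_d$ reaches $(0,\infty)$ without passing through $0$ or $\infty$. The iterated preimages of $0$ and $\infty$ form a countable set, which contains $-1$. The interval $(-1,0)$ is mapped into $(0,\infty)$. So it is enough to show that at most one orbit stays in $(-\infty,-1)$ forever.

If $d$ is odd there is none, because $g_d$ maps $(-\infty,-1)$ into $(-1,0)$. If $d$ is even, then $g_d(-s)=-h(s)$ with $h(s)=(1+s^{d-1})/(s^d-1)$. Since $h(s)\le1$ for $s\ge2$, an orbit of $h$ that stays in $(1,\infty)$ stays in $(1,2)$. On this interval
\[
-\frac{s\,h'(s)}{h(s)}=\frac{d\,s^d}{s^d-1}-\frac{(d-1)s^{d-1}}{1+s^{d-1}}\ge1+\frac{d}{2^d-1}.
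\]
Thus $h$ is uniformly expanding in the coordinate $\log s$, and two distinct orbits cannot both stay in $(1,2)$. The claim follows.

For a seed $(x,y)$ with $x\ne y$, the map $a\mapsto(y-a)/(x-a)$ is injective. For a diagonal seed this ratio equals $1$. Hence we can choose $a\in(-1,1)$ such that, for $F(z)=(z-a)^d$, every seed of $\Sigma$ reaches in finitely many regular steps a pair whose two entries lie strictly on the same side of $a$.

Let $p$ be a monic polynomial of degree $d$ with real roots $\alpha_1<\dots<\alpha_d$, all sufficiently close to $a$. These polynomials form a nonempty open set. By continuity, every seed of $\Sigma$ reaches under $S_p$ a pair with both entries in $(\alpha_d,\infty)$ or both in $(-\infty,\alpha_1)$. By symmetry we consider the first case only.

On $(\alpha_d,\infty)$ the polynomials $p$ and $G(z)=p(z)/(z-\alpha_d)$ are positive and have positive derivatives. By the definition of $T_p$ and by \eqref{eq:error}, $\alpha_d<T_p(x,y)<y$ for $x,y>\alpha_d$. So the orbit eventually decreases to a limit $x_*\ge\alpha_d$. As $p(x_n)=(x_n-x_{n+1})\,p[x_{n-1},x_n]\to0$, we get $x_*=\alpha_d$. \qed

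\section{The secant map on a product of spheres: Proof of Theorem C}\label{sec:wada}

In this section $p$ has degree $d\ge3$ and simple roots, and we write $S=S_p$ and $T=T_p$. The first lemma is the complex form of the extension to a torus in \cite[Theorem C]{GJ19}; see also \cite{BF}.

\begin{lemma}\label{lem:extension}
The map $S$ extends to a holomorphic map $X\to X$. For every root $\alpha$, the basin $A(\alpha)$ is open and contains the line $\ell_\alpha=X\cap\{y=\alpha\}$.
\end{lemma}

\begin{proof}
On $\C^2$, the function $T$ is the quotient of $y\,p[x,y]-p(y)$ by $p[x,y]$. These two polynomials vanish together only if $p(x)=p(y)=0$. As the roots are simple, this forces $(x,y)\in\mathcal Q$. Near a point $(c,\infty)$ with $c\in\C$,
\[
T(x,y)=\frac{x-y\,p(x)/p(y)}{1-p(x)/p(y)}
\]
is holomorphic in $(x,1/y)$, and $T(c,\infty)=c$. By symmetry the same holds near $(\infty,c)$.

Let $(x,y)\in X$. If $y$ is a root, then $T(x,y)=y$. If $y=\infty$, then $T(x,y)=x\ne\infty$. Hence $S(X)\subset X$, and $S(\ell_\alpha)=\{(\alpha,\alpha)\}$.

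By \eqref{eq:error} there is an invariant open bidisk $D_\alpha$ centred at $(\alpha,\alpha)$ on which $|x_{n+1}-\alpha|\le M|x_n-\alpha||x_{n-1}-\alpha|$. After shrinking it, induction gives
\begin{equation}\label{eq:super}
|x_n-\alpha|\le\exp(-\omega^n)\quad\text{on }D_\alpha,\qquad\omega=\tfrac12(1+\sqrt5).
\end{equation}
Therefore $A(\alpha)=\bigcup_{n\ge0}S^{-n}(D_\alpha)$ is open.
\end{proof}

Because of the focal points, an orbit can come arbitrarily close to a root without converging to it. The next lemma shows that it cannot do so quickly. Distances in $\Chat\times\Chat$ are taken in the product of the spherical metrics, and $M$ denotes various constants depending only on $p$.

\begin{lemma}\label{lem:slow}
Let $\alpha$ be a root and let $L\subset X$ be compact. There is $c>0$ such that $|x_n-\alpha|\ge c^{\,n}$ for all $n\ge1$ and all seeds in $L\setminus A(\alpha)$.
\end{lemma}

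\begin{proof}
We first show that there is $\delta_0>0$ such that
\begin{equation}\label{eq:focal1}
\dist(S(q),\mathcal Q)\ge\min\bigl(\delta_0,\dist(q,\mathcal Q)/M\bigr)\qquad\text{for all }q\in X .
\end{equation}
Let $q=(x,y)$, and suppose that $S(q)=(y,z)$ is at a small distance $\delta$ from a focal point $(\gamma,\gamma')$. Since $z\ne y$, the point $x$ is finite. The definition of $T$ gives
\[
p(x)(y-z)=p(y)(x-z),
\]
so $|p(x)|\le M\delta(1+|x|)$. As $d\ge2$ and the roots are simple, $x$ is within $M\delta$ of a root. This root is not $\gamma$, because $S$ is continuous at the fixed point $(\gamma,\gamma)$ and $z$ is close to $\gamma'\ne\gamma$. Hence $\dist(q,\mathcal Q)\le M\delta$, which proves \eqref{eq:focal1}.

Next we show that there is $\delta_1>0$ such that
\begin{equation}\label{eq:focal2}
|y-\alpha|\ge\min\bigl(\delta_1,\dist((x,y),\mathcal Q)/M\bigr)\qquad\text{for all }(x,y)\in X\setminus A(\alpha).
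\end{equation}
The part of $\ell_\alpha$ outside any neighbourhood of $\mathcal Q$ is a compact subset of the open set $A(\alpha)$. So if $(x,y)\notin A(\alpha)$ and $y$ is close to $\alpha$, then $x$ is close to a root $\gamma\ne\alpha$. If $|p(y)/p(x)|$ were smaller than a suitable constant, \eqref{eq:ratio} would give $S(x,y)\in D_\alpha$. Therefore $|p(x)|\le M|p(y)|$. It follows that $|x-\gamma|\le M|y-\alpha|$, which proves \eqref{eq:focal2}.

The set $L$ is at positive distance from $\mathcal Q$. By \eqref{eq:focal1}, $\dist(S^n(q),\mathcal Q)\ge c_1^{\,n+1}$ on $L$ for some $c_1>0$. The complement of $A(\alpha)$ is forward invariant, so \eqref{eq:focal2} finishes the proof.
\end{proof}

\subsection{Proof of Theorem C}
We begin with (a). The line $\ell_\alpha$ is connected. Let $A^\star$ be the component of $A(\alpha)$ that contains it. Then $D_\alpha\subset A^\star$, so it suffices to prove that $S^{-1}(A^\star)\subset A^\star$.

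Let $Y$ be the set of points $(y,z)\in\C^2$ with $y\ne z$ and $p(y)\ne0$ for which the equation
\begin{equation}\label{eq:fibre}
p(x)=\frac{p(y)}{y-z}\,(x-z)
\end{equation}
has $d$ distinct solutions $x$. One solution is $x=y$, and the other $d-1$ give exactly the preimages $(x,y)$ of $(y,z)$. The set $Y$ is the complement of an algebraic curve, since it is Zariski open and contains the points constructed below. The map $S:S^{-1}(Y)\to Y$ is a finite unbranched covering, and $S^{-1}(Y)$ is dense in $X$. The set $A^\star\cap Y$ is connected, being the complement of a proper analytic subset in a connected complex manifold.

Write $p(x)=(x-\alpha)G(x)$, and choose $b\ne0$ such that $(x-\alpha)(G(x)-b)$ has $d$ distinct zeros. None of them is a root of $p$ other than $\alpha$. Hence $(\xi,\alpha)\in\ell_\alpha\subset A^\star$ for each of these zeros $\xi$. Take $y\ne\alpha$ close to $\alpha$ and put $z=y-p(y)/b$. Equation \eqref{eq:fibre} becomes $p(x)=b(x-z)$, and its solutions are close to the zeros $\xi$. So $(y,z)\in A^\star\cap Y$, and all the preimages of $(y,z)$ lie in $A^\star$.

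Every component of the covering space $S^{-1}(A^\star\cap Y)$ contains one of these preimages. Being a connected subset of $A(\alpha)$, it lies in $A^\star$. Finally, $S^{-1}(A^\star\cap Y)$ is dense in the open subset $S^{-1}(A^\star)$ of $A(\alpha)$, and $A^\star$ is closed in $A(\alpha)$. This proves (a).

We now prove (b). On $A(\alpha)$ the functions $x_n$ converge locally uniformly, so $J\cap A(\alpha)=\emptyset$. If they form a normal family on a ball that meets $A(\alpha)$, then every limit function equals $\alpha$ by the identity theorem, and the ball lies in $A(\alpha)$. Hence $\partial A(\alpha)\subset J$.

It remains to show that the family is normal on every ball $U\subset X$ disjoint from $A(\alpha)$. If $U$ meets no basin, then by Lemma \ref{lem:extension} the functions $x_n$, $n\ge1$, omit the $d\ge3$ roots on $U$, and Montel's theorem applies. So assume that $U$ meets $A(\beta)$ for some root $\beta\ne\alpha$. The functions
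\[
f_n=\frac1{x_n-\alpha}-\frac1{\beta-\alpha},\qquad n\geq1,
\]
are holomorphic on $U$. By Lemma \ref{lem:slow} they grow at most exponentially in $n$ on each compact subset of $U$. By \eqref{eq:super} there are a closed ball $L_0\subset U\cap A(\beta)$ and $c>0$ such that $|f_n|\le\exp(-c\,\omega^n)$ on $L_0$ for large $n$.

Let $L\subset U$ be compact. Hadamard's three circles theorem, applied along a chain of balls, gives a compact set $L'\subset U$ and $\theta\in(0,1)$ such that
\[
\sup_L|f|\le\Bigl(\sup_{L_0}|f|\Bigr)^{\theta}\Bigl(\sup_{L'}|f|\Bigr)^{1-\theta}
\]
for every holomorphic function $f$ on $U$. The doubly exponential decay on $L_0$ dominates the exponential growth on $L'$, so $f_n\to0$ uniformly on $L$. Thus $x_n\to\beta$ locally uniformly on $U$, and the family is normal there. Therefore $J\subset\partial A(\alpha)$. \qed

\begin{remark}
Removing the two lines at infinity does not disconnect a basin. So the sets $A(\alpha)\cap\C^2$ are also connected, and they have a common boundary in $\C^2\setminus\mathcal Q$.
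\end{remark}

\end{document}
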